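\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\SD}{\mathcal{SD}}
\newcommand{\Nar}{\mathcal{NAR}}
\newcommand{\tp}{\mathbin{\tilde+}}
\newcommand{\DP}{Daugavet property}
\newcommand{\sDo}{strong Daugavet operator}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Narrow operators on $M$-ideals and unconditional sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that strong Daugavet operators and narrow operators remain so
when restricted to an $M$-ideal, which answers a question of Bilik,
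Kadets, Shvidkoy and Werner. This fails for semi $M$-ideals and for
projection bands. We also show that an operator on an arbitrary
$1$-unconditional sum $(X_1,X_2,\dots)_F$ is narrow if and only if its
restrictions to all the $X_j$ are narrow and $F$ has the positive
Daugavet property, and we determine the coordinates to which strong
Daugavet operators restrict. Finally, we describe all
finite-dimensional lattices with the positive Daugavet property and
all unconditional sums whose ultrapowers have the Daugavet property.
\end{abstract}

\maketitle

\section{Introduction}

The Daugavet equation
\[
\|\Id+T\|=1+\|T\|
\]
is valid for all operators of rank~$1$ on $C[0,1]$ and on $L_1[0,1]$,
and Banach spaces that share this feature are said to have the
\emph{\DP}. We refer to \cite{KSSW} and to the monograph \cite{KMRW}
for their theory. Strong Daugavet operators and narrow operators were
introduced in \cite{KSW} to single out the geometric reason behind the
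equation. A space has the \DP\ exactly when its zero operator is
narrow, so a permanence theorem for narrow operators contains one for
the \DP.

Bilik, Kadets, Shvidkoy and Werner \cite{BKSW} proved that an operator
on $X_1\oplus_1X_2$ or $X_1\oplus_\infty X_2$ is narrow if and only if
its restrictions to $X_1$ and $X_2$ are. They showed that \sDo s
behave in the same way for $\ell_\infty$-sums, but not for
$\ell_1$-sums, and at the end of their Section~3 they asked whether
the restriction of a \sDo\ to an $M$-ideal is a \sDo. Related
localisation results are known for vector-valued sup-normed spaces
\cite[Section~3]{BKSSW} and for Bochner spaces \cite{BKW}. The \DP\
itself passes to $M$-ideals \cite[Prop.~2.10]{KSSW} and to almost
isometric ideals \cite[Prop.~3.8]{ALN}. To our knowledge the question
about operators has remained open.

In Section~\ref{sec3} we answer it in the affirmative, and for narrow
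operators as well. Our restriction theorem is formulated for a class
of subspaces that we call radial ideals; it comprises $M$-ideals,
$L$-summands and the summands of any unconditional sum. We then prove
converses for $M$-ideals. We do not describe all subspaces to which
narrow operators restrict, but we disprove the two most natural
extensions: the theorem fails for semi $M$-ideals and for projection
bands, even for those with the \DP.

Section~\ref{sec4} extends the main theorem of \cite{BKSW} from two
summands and two norms to all $1$-unconditional sums. An operator on
$(X_1,X_2,\dots)_F$ turns out to be narrow if and only if $F$ has the
positive \DP\ and all the restrictions to the $X_j$ are narrow. For
the zero operator this recovers \cite[Th.~5.1]{BKSW}. We also find the
exact hypothesis needed for lattices $F$ without a basis, and the
exact condition on a coordinate that accounts for the different
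behaviour of \sDo s on $\ell_1$- and $\ell_\infty$-sums.

In Section~\ref{sec5} we describe the finite-dimensional lattices with
the positive \DP; in \cite{BKSW} this is done in dimension~$2$. We also
show that every space with a $1$-unconditional basis is a band in a
lattice with this property. Section~\ref{sec6} applies our results to
ultrapowers.

All spaces are real. We write $B(X)$ and $S(X)$ for the closed unit
ball and the unit sphere of $X$, and a subscript $+$ indicates the
positive part of a subset of a lattice. Results of \cite{BKSW} and
\cite{BKSSW} are numbered as in the arXiv versions.

\section{Strong Daugavet operators and radial ideals}\label{sec2}

Following \cite{KSW}, we call $T\colon X\to Y$ a \emph{\sDo} and write
$T\in\SD(X)$ if, given $x,y\in S(X)$ and $\eps>0$, one can find
$u\in S(X)$ with $\|x+u\|\ge2-\eps$ and $\|T(u-y)\|\le\eps$. The
choice $y=-x$ shows that such an operator is never bounded from below.
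For $x^*\in X^*$ let $T\tp x^*$ be the operator $x\mapsto(Tx,x^*(x))$
into $Y\oplus_1\R$. Then $T$ is \emph{narrow}, $T\in\Nar(X)$, if
$T\tp x^*\in\SD(X)$ for all $x^*\in X^*$. Both classes are stable
under scalar multiples. We need two facts from \cite{KSW}.
\begin{itemize}
\item[(N1)] A space that carries a narrow operator has the \DP, and on
a space with the \DP\ all finite-rank operators are narrow.
\item[(N2)] If $T$ is narrow, then so is $T\tp x^*$ for each
$x^*\in X^*$ \cite[Cor.~3.14]{KSW}.
\end{itemize}

The following remark will be used repeatedly. If $\|p_i\|\le r_i$,
$\|\sum p_i\|\ge\sum r_i-\delta$ and $\Phi\in S(X^*)$ norms
$\sum p_i$, then
\begin{equation}\label{defect}
\sum_i\bigl(r_i-\Phi(p_i)\bigr)\le\delta ,
\end{equation}
and each term of this sum is nonnegative.

\begin{lemma}\label{flex}
For an operator $T$ on $X\ne\{0\}$ the following are equivalent.
\begin{itemize}
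\item[(i)] $T\in\SD(X)$.
\item[(ii)] For all $x,y\in S(X)$ and $\eps>0$ there is $u\in X$ with
$\|u\|\le1+\eps$, $\|x+u\|\ge2-\eps$ and $\|T(u-y)\|\le\eps$.
\item[(iii)] For all $x\in X$, $r\ge0$, $y\in rB(X)$ and $\eps>0$
there is $u\in rB(X)$ with $\|x+u\|\ge\|x\|+r-\eps$ and
$\|T(u-y)\|\le\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalising $u$ shows that (i) and (ii) are equivalent, and (iii)
clearly implies (ii). By \cite[Lemma~1.2]{BKSSW} a \sDo\ satisfies
(ii) for all $y\in B(X)$. This gives (iii) for $\|x\|=r=1$, and the
general case follows by scaling and \eqref{defect}.
\end{proof}

Our second tool is a standard form of local reflexivity.

\begin{lemma}\label{approx}
Let $J\subset X$ be a closed subspace, $\xi\in J^{\perp\perp}$ and
$\delta>0$. Let $A_i\colon X\to Z_i$ be finitely many operators and
$p_i\in Z_i$. Then there is $z\in J$ such that
\[
\|p_i+A_iz\|\le\|p_i+A_i^{**}\xi\|+\delta\qquad\text{for all }i.
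\]
\end{lemma}

\begin{proof}
Divide the norm of $Z_i$ by the right hand side, let $Z$ be the
$\ell_\infty$-sum of the resulting spaces, and put $p=(p_i)$,
$A=(A_i)$. Then $\|p+A^{**}\xi\|<1$. If $z^*\in B(Z^*)$ vanishes on
$A(J)$, then $A^*z^*\in J^\perp$, so that
$z^*(p)=(p+A^{**}\xi)(z^*)$. By the Hahn-Banach theorem the distance
from $p$ to $A(J)$ is less than~$1$.
\end{proof}

\begin{definition}
A closed subspace $J\subset X$ is a \emph{radial ideal} if $J^\perp$
has a closed complement $J^\#$ in $X^*$ such that
\[
\|g+h\|=\|g'+h\|\qquad
\text{whenever } g,g'\in J^\#,\ \|g\|=\|g'\|,\ h\in J^\perp .
\]
It is \emph{strictly radial} if, in addition, $\|h\|<\|g+h\|$ for all
$h\in J^\perp$ and all nonzero $g\in J^\#$.
\end{definition}

The case where $\|g+h\|$ depends only on $\|g\|$ and $\|h\|$ goes back
to \cite{MPR}. An \emph{$M$-ideal} is defined by
$\|g+h\|=\|g\|+\|h\|$ (see \cite{HWW}), so it is strictly radial. For
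another example, suppose that $X=J\oplus W$ and that the norm of $z+w$
does not change when $z\in J$ is replaced by another vector of $J$ of
the same norm. We then call $J$ a \emph{radial summand}. It is a
radial ideal with $J^\#=W^\perp$, because
\[
\|g+h\|=\sup\{\|g\|\,\|z\|+h(w): z\in J,\ w\in W,\ \|z+w\|\le1\}.
\]

For a radial ideal $J$ let $R$ be the projection of $X^*$ onto $J^\#$
along $J^\perp$. Taking $g'=-g$ we see that $R$ and $\Id-R$ are
contractive. We put $P=R^*$ and $Q=\Id-P$; the range of $P$ is
$J^{\perp\perp}$. For $\xi=P\xi$ and $\omega=Q\omega$ in $X^{**}$ we
have $\|\xi\|=\sup\{\xi(g):g\in B(J^\#)\}$ and therefore
\begin{equation}\label{bidual}
\|\xi+\omega\|=
\sup\{\|\xi\|\,\|g\|+\omega(h): g\in J^\#,\ h\in J^\perp,\ \|g+h\|\le1\}.
\end{equation}
Thus $\|\xi+\omega\|$ depends on $\xi$ only through $\|\xi\|$. For an
$M$-ideal it equals $\max\{\|\xi\|,\|\omega\|\}$. Note also that
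$\|Qx\|=\|x+J\|$ for $x\in X$.

\section{Strong Daugavet and narrow operators in ideals}\label{sec3}

We begin with the restriction theorem. The idea of applying the
definition repeatedly and averaging the resulting almost
quasi-collinear vectors is taken from \cite[Th.~3.4]{BKSW}. Here there
is no projection onto $J$, and the components of these vectors in
$J^{\perp\perp}$ may have any length. We therefore use a weighted
average, and the point is to show that the weights are not summable.

\begin{thm}\label{main}
Let $J$ be a radial ideal in $X$.
\begin{itemize}
\item[(a)] If $T\in\Nar(X)$, then $T|_J\in\Nar(J)$.
\item[(b)] If $J$ is strictly radial and $T\in\SD(X)$, then
$T|_J\in\SD(J)$.
\end{itemize}
\end{thm}

\begin{proof}
By (N2) and the Hahn-Banach theorem it suffices in both cases to prove
that $T|_J\in\SD(J)$. Assume $\|T\|\le1$, and fix $x,y\in S(J)$ and
$0<\eta<1/4$. In case (a) choose $f\in B(J^\#)$ with $f(y)=1$, by
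applying $R$ to a norming functional of $y$. In case (b) let $f=0$.
In either case $T\tp f$ is a \sDo\ of norm at most~$2$.

Put $\delta_k=2^{-k}\eta$ and $y_1=y$. Suppose that
$u_1,\dots,u_{k-1}$ and a vector $y_k$ with $\|y_k\|\le1+\delta_k$
have been chosen. Lemma~\ref{flex}(iii), applied to
$y_k/(1+\delta_k)$, yields $u_k\in B(X)$ such that
\begin{gather}
\|x+u_1+\dots+u_k\|\ge\|x+u_1+\dots+u_{k-1}\|+1-\delta_k,\label{e1}\\
\|T(u_k-y_k)\|+|f(u_k-y_k)|\le3\delta_k.\label{e2}
\end{gather}
Let $s_k=\|Pu_k\|$. By \eqref{bidual},
\[
\|Qu_k+s_kx\|=\|Qu_k+s_ky\|=\|u_k\|\le1,
\]
and $(Qu_k)(f)=0$. Hence Lemma~\ref{approx} with $\xi=Pu_k$ provides
$z_k\in J$ satisfying
\begin{equation}\label{e3}
\begin{aligned}
\|z_k\|&\le s_k+\delta_{k+1}, &
\|u_k-z_k+s_kx\|&\le1+\delta_{k+1},\\
|f(u_k-z_k)|&\le\delta_{k+1}, &
\|u_k-z_k+s_ky\|&\le1+\delta_{k+1}.
\end{aligned}
\end{equation}
We put $y_{k+1}=u_k-z_k+s_ky$ and continue.

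Let $\Phi_n\in S(X^*)$ norm $x+u_1+\dots+u_n$, and let
$\Phi\in B(X^*)$ be a weak$^*$ cluster point of $(\Phi_n)$. From
\eqref{e1} and \eqref{defect} we get
\begin{equation}\label{e4}
\Phi(x)\ge1-\eta,\qquad\sum_{k=1}^\infty\bigl(1-\Phi(u_k)\bigr)\le\eta .
\end{equation}

We claim that $\sum_ks_k=\infty$. In case (a) we have
$s_k\ge(Pu_k)(f)=f(u_k)$. Thus \eqref{e2} and \eqref{e3} give
$s_1\ge1-3\delta_1$ and
\[
s_{k+1}\ge f(y_{k+1})-3\delta_{k+1}\ge s_k-4\delta_{k+1},
\]
so that $s_k\ge1-4\eta>0$ for all $k$. In case (b) write $\Phi=g+h$
with $g\in J^\#$ and $h\in J^\perp$. Since $g(x)=\Phi(x)>0$, strict
radiality implies $\|h\|<1$. Now
\[
s_k\ge g(u_k)\ge\Phi(u_k)-\|h\|\to1-\|h\|>0,
\]
and the claim is proved.

For large $N$ put $\sigma=s_1+\dots+s_N$ and
$z=(z_1+\dots+z_N)/\sigma\in J$. Then $\|z\|\le1+\eta/\sigma$. By
\eqref{e3},
\[
\Phi(z_k)\ge s_k\Phi(x)-\bigl(1-\Phi(u_k)\bigr)-\delta_{k+1},
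\]
and so \eqref{e4} yields
$\|x+z\|\ge\Phi(x+z)\ge2-2\eta-2\eta/\sigma$. Finally,
\[
\sigma(z-y)=\sum_{k=1}^N(u_k-y_{k+1})
=u_1-u_{N+1}+\sum_{k=1}^N(u_{k+1}-y_{k+1}),
\]
whence $\|T(z-y)\|\le(2+3\eta)/\sigma$ by \eqref{e2}. As $\eta$ can be
taken small and then $\sigma$ large, $T|_J$ satisfies
Lemma~\ref{flex}(ii).
\end{proof}

In particular we obtain the answer to the question from \cite{BKSW}.

\begin{cor}\label{mideal}
The restriction of a \sDo\ to an $M$-ideal is a \sDo, and the
restriction of a narrow operator to an $M$-ideal is narrow.
\end{cor}

Next we pass from $M$-ideals to the whole space. The averaging in the
following lemma is an abstract counterpart of an argument with nested
open sets in \cite[Section~3]{BKSSW}.

\begin{lemma}\label{local}
Let $J$ be an $M$-ideal in $X$, $\|T\|\le1$ and $T|_J\in\SD(J)$. Let
$x,y\in S(X)$, $0<\delta<1/4$ and $\|Px\|>1-\delta$. Then there is
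$u\in X$ with $\|u\|\le1+\delta$, $\|x+u\|\ge2-10\delta$ and
$\|T(u-y)\|\le3\delta$.
\end{lemma}

\begin{proof}
Pick $g\in B(J^\#)$ with $g(x)>1-\delta$. Since $\|2Px-x\|=1$,
Lemma~\ref{approx} gives $x'\in J$ with $\|2x'-x\|\le1+\delta$ and
$g(x')\ge1-2\delta$. Fix $N\ge4/\delta$ and let $u_0=0$. We choose
$z_n\in J$ and $u_n\in B(J)$ alternately for $n=1,\dots,N+1$. As
$\|u_{n-1}\pm Qy\|\le1$, Lemma~\ref{approx} with $\xi=Py$ gives $z_n$
such that
\[
\|z_n\|\le1+\delta,\qquad\|u_{n-1}\pm(y-z_n)\|\le1+\delta .
\]
Then Lemma~\ref{flex}(iii) gives $u_n$ with
$\|T(u_n-z_n)\|\le2\delta$ and
\[
\|x'+u_1+\dots+u_n\|\ge\|x'+u_1+\dots+u_{n-1}\|+1-\delta/N .
\]
Let $u$ be the average of the vectors $v_n=u_n+y-z_{n+1}$,
$1\le n\le N$. Then $\|u\|\le1+\delta$, and the identity
\[
N(u-y)=\sum_{n=1}^N(u_n-z_n)+z_1-z_{N+1}
\]
shows that $\|T(u-y)\|\le3\delta$. If $\Phi\in S(X^*)$ norms
$x'+u_1+\dots+u_N$, then $\Phi(x')\ge1-3\delta$ and
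$\Phi(u_n)\ge1-\delta$ by \eqref{defect}. Consequently
\begin{align*}
\Phi(x)&\ge2\Phi(x')-\|2x'-x\|\ge1-7\delta,\\
\Phi(v_n)&\ge2\Phi(u_n)-\|u_n-(y-z_{n+1})\|\ge1-3\delta,
\end{align*}
and $\|x+u\|\ge2-10\delta$.
\end{proof}

An operator $T\colon X\to Y$ induces an operator on the quotient by an
$M$-ideal $J$, namely
\[
T_\infty\colon X/J\to Y^{**},\qquad T_\infty(x+J)=T^{**}Qx .
\]
If $X=J\oplus_\infty W$, this is just $T|_W$. Part (b) below extends
to operators the three-space theorem for the \DP\ from
\cite[Section~2]{KSSW}.

\begin{thm}\label{glue}
Let $T$ be an operator on $X$.
\begin{itemize}
\item[(a)] Let $(J_i)$ be a family of $M$-ideals whose associated
projections satisfy $\|x\|=\sup_i\|P_ix\|$ for all $x\in X$. Then $T$
is a \sDo\ (is narrow) if and only if every $T|_{J_i}$ is.
\item[(b)] Let $J$ be an $M$-ideal. If $T|_J$ and $T_\infty$ are \sDo
s (are narrow), then so is $T$.
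\end{itemize}
\end{thm}

\begin{proof}
The passages from $T$ to $T|_J$ and to $T_\infty$ are compatible with
$\tp$, so it is enough to deal with \sDo s of norm at most~$1$. Part
(a) follows from Corollary~\ref{mideal} and Lemma~\ref{local}.

For (b) let $x,y\in S(X)$ and $\delta>0$. If $\|Px\|=1$,
Lemma~\ref{local} applies. Otherwise $\|x+J\|=1$, and there is
$w\in X$ with
\[
\|Qw\|\le1,\qquad\|x+w+J\|\ge2-\delta,\qquad\|T^{**}Q(w-y)\|\le\delta .
\]
For $\xi=P(w-y)$ we have $\|w-\xi\|=\|Qw+Py\|\le1$ and
$w-y-\xi=Q(w-y)$. By Lemma~\ref{approx} there is $z\in J$ such that
$u=w-z$ satisfies $\|u\|\le1+\delta$ and $\|T(u-y)\|\le2\delta$.
Moreover $\|x+u\|\ge\|x+w+J\|\ge2-\delta$.
\end{proof}

For instance, if $G$ is a dense open subset of a compact space $K$,
then an operator on $C(K,E)$ is narrow if and only if it is narrow on
$C_0(G,E)$.

We close this section by showing that two natural extensions of
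Theorem~\ref{main} are false. Recall that $M$-ideals are characterised
by an intersection property of three balls \cite[Th.~I.2.2]{HWW}. The
corresponding property of two balls defines the \emph{semi
$M$-ideals}: for all $x\in B(X)$, $y\in B(J)$ and $\eps>0$ there is
$z\in J$ with $\|x\pm y-z\|\le1+\eps$. The space in the next
proposition and the use of summation operators are suggested by
\cite{BKSSW}.

\begin{prop}\label{counter}
In the Banach lattice $X=C([0,1],\ell_1)$ there are a projection band
$J_1$ and a semi $M$-ideal $J_2$, both with the \DP, and there is a
narrow operator $T$ on $X$ such that neither $T|_{J_1}$ nor
$T|_{J_2}$ is a \sDo.
\end{prop}

\begin{proof}
Write $x=(x_n)_{n\ge1}$ for the elements of $X$ and define
$S_m\colon X\to C[0,1]$ by $S_mx=\sum_{n\ge m}x_n$. We first check
that $S_m$ is narrow. Let $x,y\in S(X)$, $x^*\in X^*$ and $\eps>0$.
There are $n\ge m$ and an open interval $G$ on which
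$\|x(t)\|>1-\eps$ and $|x_n(t)|+|x_{n+1}(t)|<\eps$. The function
\[
v=\tfrac12(1+S_my)\,e_n-\tfrac12(1-S_my)\,e_{n+1}
\]
satisfies $\|v(t)\|=1$ for all $t$ and $S_mv=S_my$. Let
$\varphi\colon[0,1]\to[0,1]$ be continuous, supported in $G$ and of
norm~$1$. Then $u=y+\varphi(v-y)$ has norm~$1$, $S_mu=S_my$ and
$\|x+u\|\ge2-3\eps$. For disjointly supported functions $\varphi_i$ of
this kind we have $\sum_i|x^*(\varphi_i(v-y))|\le2\|x^*\|$. So we can
also achieve $|x^*(u-y)|\le\eps$.

Let $T=S_2$ and $J_1=\{x:x_n=0\text{ for }n\ne2\}$. Then $T$ maps the
band $J_1$ isometrically onto $C[0,1]$, so $T|_{J_1}\notin\SD(J_1)$.

Let $J_2=\ker S_1$. Since $\|x+J_2\|=\|S_1x\|$, the quotient map is
narrow, and hence $J_2$ has the \DP\ \cite[Section~5]{KSW}. Given
$x\in B(X)$ and $y\in B(J_2)$, put $s=S_1x$ and
\[
w(t)=s(t)\bigl(|y(t)|+(1-\|y(t)\|)e_1\bigr).
\]
Then $z=x-w\in J_2$ and
\[
\|w(t)\pm y(t)\|\le
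\sum_n\bigl(|y_n(t)|\pm s(t)y_n(t)\bigr)+1-\|y(t)\|=1 .
\]
Thus $J_2$ is a semi $M$-ideal. On $J_2$ we have $Tu=-u_1$. Consider
the constant function $x=(e_1-e_2)/2\in S(J_2)$ and $y=-x$. If
$u\in B(J_2)$ and $\|T(u-y)\|\le\eps$, then $|u_1+1/2|\le\eps$ and
therefore $\sum_{n\ge2}|u_n|\le1/2+\eps$. It follows that
$\|x+u\|\le1+2\eps$, so $T|_{J_2}\notin\SD(J_2)$.
\end{proof}

\section{Strong Daugavet and narrow operators in unconditional sums}
\label{sec4}

From now on $F$ is a Banach space of real functions on a set $I$ that
contains the unit vectors $e_j$, with $\|e_j\|=1$, and is solid: if
$|a|\le|b|$ and $b\in F$, then $a\in F$ and $\|a\|\le\|b\|$. We say
that $F$ \emph{has a basis} if the finitely supported vectors are
dense. This covers all spaces with a normalised $1$-unconditional
Schauder basis, and it implies that $a\chi_A\to a$ along the finite
sets $A\subset I$.

Given nonzero Banach spaces $X_j$, the $F$-sum $X=(X_j)_F$ consists of
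the families $x=(x_j)$ for which $|x|:=(\|x_j\|)$ belongs to $F$, and
$\|x\|$ is the norm of $|x|$. Every $X_j$ is a radial summand of $X$.
We write $T_j$ for the restriction of $T$ to $X_j$. Let us fix
$w_j\in S(X_j)$ and $w_j^*\in S(X_j^*)$ with $w_j^*(w_j)=1$, and put
\[
\Lambda x=(w_j^*(x_j))\in F\quad(x\in X),\qquad
\hat a=(a_jw_j)\in X\quad(a\in F).
\]
Then $|\Lambda x|\le|x|$ and $\Lambda\hat a=a$.

The lattice $F$ has the \emph{positive \DP} if positive rank-$1$
operators on $F$ satisfy the Daugavet equation. By
\cite[Lemma~5.2]{BKSW} this means that for all $a\in S(F)_+$,
$\varphi\in S(F^*)_+$ and $\eps>0$ there is $b\in S(F)_+$ with
$\varphi(b)\ge1-\eps$ and $\|a+b\|\ge2-\eps$. For operators we need a
condition in which the functional is replaced by the order.

\begin{definition}
$F$ has the \emph{filling property} if for all $a\in S(F)_+$,
$b\in B(F)_+$ and $\eps>0$ there are $c\in F$ and a finite set
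$A\subset I$ such that
\begin{equation}\label{fill}
c\ge b,\qquad\|c\|\le1+\eps,\qquad\|(a+c)\chi_A\|\ge2-\eps .
\end{equation}
\end{definition}

The spaces $c_0(I)$, $\ell_1(I)$ and $\ell_\infty(I)$ are obvious
examples.

\begin{prop}\label{suff}
Suppose that $F$ has the filling property. If all the $T_j$ are \sDo s
(are narrow), then so is $T$.
\end{prop}

\begin{proof}
As $(T\tp x^*)_j=T_j\tp x^*|_{X_j}$, only \sDo s need to be
considered. Let $x,y\in S(X)$ and $\eps>0$, and choose $c$ and $A$ as
in \eqref{fill} for $a=|x|$, $b=|y|$. For $j\in A$,
Lemma~\ref{flex}(iii) gives $u_j\in c_jB(X_j)$ with
\[
\|x_j+u_j\|\ge a_j+c_j-\eps/|A|,\qquad\|T_j(u_j-y_j)\|\le\eps/|A| .
\]
Put $u_j=y_j$ for $j\notin A$. Then $|u|\le c$, so that
$\|u\|\le1+\eps$. Moreover $\|T(u-y)\|\le\eps$ and
$\|x+u\|\ge\|(a+c)\chi_A\|-\eps\ge2-2\eps$.
\end{proof}

\begin{lemma}\label{posfill}
The filling property implies the positive \DP. If $F$ has a basis, the
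two properties are equivalent.
\end{lemma}

\begin{proof}
For the first assertion apply \eqref{fill} to a vector $b$ that almost
norms $\varphi$, and normalise $c$.

Now let $F$ have a basis and the positive \DP. Let $a\in S(F)_+$,
$b\in B(F)_+$ and $0<\delta<1/2$. Choose a finite nonempty set
$B\subset I$ with $\|b\chi_{I\setminus B}\|\le\delta$, and a
$\delta$-net $\varphi_1,\dots,\varphi_m$ in the compact set of
positive norm-one functionals supported on $B$. We apply the positive
\DP\ successively to $\varphi_i$ and the normalisation of
$a+c_1+\dots+c_{i-1}$, with sufficiently small errors. This produces
$c_1,\dots,c_m\in S(F)_+$ such that
\[
\varphi_i(c_i)\ge1-\delta,\qquad\|a+c_1+\dots+c_m\|\ge m+1-\delta .
\]
Let $C$ be their convex hull. By \eqref{defect},
$\|a+c'\|\ge2-\delta$ for all $c'\in C$.

Some $c'\in C$ satisfies $c'\ge(1-2\delta)b$ on $B$. Otherwise,
separation in $\R^B$ would give a positive norm-one functional
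$\varphi$ supported on $B$ with
$\max_C\varphi<(1-2\delta)\varphi(b)\le1-2\delta$, whereas
$\varphi(c_i)\ge1-2\delta$ for a suitable $i$. Now
\[
c=c'+2\delta b+b\chi_{I\setminus B}
\]
satisfies $c\ge b$, $\|c\|\le1+3\delta$ and $\|a+c\|\ge2-\delta$.
Since $F$ has a basis, $\|(a+c)\chi_A\|\ge2-2\delta$ for some finite
set $A$.
\end{proof}

We arrive at the main result of this section.

\begin{thm}\label{sums}
Let $F$ have a basis. An operator $T$ on $X=(X_j)_F$ is narrow if and
only if $F$ has the positive \DP\ and $T_j$ is narrow for every~$j$.
\end{thm}

\begin{proof}
Sufficiency follows from Lemma~\ref{posfill} and
Proposition~\ref{suff}. If $T$ is narrow, then so are the $T_j$ by
Theorem~\ref{main}(a). Also, the zero operator on $X$ is narrow by
(N1), and we conclude as in \cite[Th.~5.1]{BKSW}. Given
$a\in S(F)_+$, $\varphi\in S(F^*)_+$ and $\eps>0$, the functional
$\varphi\circ\Lambda$ has norm~$1$. So there is $u\in S(X)$ with
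$\varphi(\Lambda u)\ge1-\eps$ and $\|\hat a+u\|\ge2-\eps$, and
$b=|u|$ is as required.
\end{proof}

The necessity part holds for every $F$. For sufficiency without a
basis, the filling property is precisely what is needed.

\begin{thm}\label{nobasis}
Let $F$ be arbitrary and let all the $X_j$ have the \DP. The following
are equivalent.
\begin{itemize}
\item[(i)] $F$ has the filling property.
\item[(ii)] An operator $T$ on $X$ is narrow if and only if all the
$T_j$ are narrow.
\item[(iii)] If all the $T_j$ are \sDo s, then so is $T$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{suff} and Theorem~\ref{main}(a), (i) implies (ii)
and (iii). Let $q$ be the quotient map of $X$ by the closed linear
span of the $X_j$. The restrictions of $\Lambda$ and $q$ to each $X_j$
have rank at most~$1$, so they are narrow. Hence either of (ii) and
(iii) implies that $\Lambda,q\in\SD(X)$.

Let $a\in S(F)_+$ and $\eps>0$. There is $u\in B(X)$ with
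$\|\hat a+u\|\ge2-\eps$ and $\|q(u+\hat a)\|\le\eps$. Then
$\|(\hat a+u)\chi_{I\setminus A}\|\le2\eps$ for some finite $A$, which
forces $\|a\chi_A\|\ge1-3\eps$. Thus the norm of every positive vector
in $F$ is the supremum of the norms of its finite truncations.

Now let $b\in B(F)_+$ as well. There is $u\in B(X)$ with
$\|\hat a+u\|\ge2-\eps$ and $\|\Lambda u-b\|\le\eps$. The vector
$c=|u|+|\Lambda u-b|$ satisfies $c\ge b$, $\|c\|\le1+\eps$ and
$\|a+c\|\ge2-\eps$. Truncating $a+c$ we obtain (i).
\end{proof}

The basis cannot be dispensed with in Lemma~\ref{posfill}. Indeed,
equip $\ell_\infty$ with the norm $\sup|a_j|+\limsup|a_j|$. Finite
truncations do not determine this norm, so the filling property
fails. But given $a,b\in S(F)_+$, we may raise all coordinates of $b$
to at least $\limsup b_j$ and one suitable coordinate to $\sup b_j$.
This yields $c\ge b$ with $\|c\|=1$ and $\|a+c\|$ as close to $2$ as
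we like, so the positive \DP\ holds.

It remains to decide when \sDo s restrict to a given summand. We
denote the coordinate functionals of $F$ by $e_j^*$.

\begin{thm}\label{dichotomy}
Let $F$ have the filling property and let $j\in I$. The following are
equivalent.
\begin{itemize}
\item[(i)] For every choice of the spaces $X_k$ and every
$T\in\SD(X)$ we have $T_j\in\SD(X_j)$.
\item[(ii)] This is so when all the $X_k$ are isometric to $L_1[0,1]$.
\item[(iii)] $\|\varphi-\varphi(e_j)e_j^*\|<\|\varphi\|$ for every
positive $\varphi\in F^*$ with $\varphi(e_j)>0$.
\end{itemize}
\end{thm}

\begin{proof}
(iii) $\Rightarrow$ (i): By Theorem~\ref{main}(b) it is enough to show
that $X_j$ is strictly radial. Let $0\ne g\in X_j^\#$ and
$h\in X_j^\perp$. For $a\in F_+$ put $\psi(a)=\sup\{h(x):|x|\le a\}$.
This is additive, because a vector $x$ with $|x|\le a+a'$ can be split
coordinatewise in the ratio $a_k:a_k'$. So $\psi$ extends to a
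positive functional on $F$ with $\psi(e_j)=0$. Taking suprema over
$a\in B(F)_+$ we get $\|h\|=\|\psi\|$ and $\|g+h\|=\|\varphi\|$ for
$\varphi=\|g\|e_j^*+\psi$. Now (iii) says that $\|h\|<\|g+h\|$.

(i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii): Suppose that $\varphi\ge0$,
$t=\varphi(e_j)>0$ and $\|\varphi-te_j^*\|=\|\varphi\|=1$. Let
$X_j=Z=L_1[0,1]$ and $q_j=\Id$. For $k\ne j$ let $X_k=L_1([0,1]^2)$,
and let $q_k\colon X_k\to Z$ be integration in the second variable.
For $x\in X$ the formula
\[
z^*\mapsto\varphi\bigl((z^*(q_kx_k))_k\bigr)
\]
defines an element of $Z^{**}$ of norm at most $\|x\|$. Let $Tx$ be
its image under a fixed norm-one projection of $Z^{**}$ onto $Z$. Then
$\|T\|\le1$ and $T_j=t\,\Id\notin\SD(X_j)$. We show that
$T\in\SD(X)$.

Let $x,y\in S(X)$, $\eps>0$ and $\zeta=Ty$. Pick $b\in B(F)_+$ with
$b_j=0$ and $\varphi(b)\ge1-\eps$. Choose $c$ and $A$ as in
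\eqref{fill} for $a=|x|$, and put $c'=c-c_je_j\ge b$. Then
$1-\eps\le\varphi(c')\le\varphi(c)\le1+\eps$, and therefore
$c_j\le2\eps/t$. For $0<\delta<1/3$ define
\[
v_\delta(s,r)=\frac{\zeta(s)}{\delta}\chi_{[0,\delta]}(r)
+\frac{1-\|\zeta\|}{2\delta}
\bigl(\chi_{(\delta,2\delta]}-\chi_{(2\delta,3\delta]}\bigr)(r).
\]
For $k\ne j$ this is a unit vector of $X_k$ with $q_kv_\delta=\zeta$,
and $\|x_k+c_kv_\delta\|\to a_k+c_k$ as $\delta\to0$. Let $u_j=0$ and
$u_k=c_kv_\delta$ for $k\ne j$. Then $\|u\|\le1+\eps$ and
$Tu=\varphi(c')\zeta$, so $\|T(u-y)\|\le\eps$. For small $\delta$ we
also have
\[
\|x+u\|\ge\|(a+c')\chi_A\|-\eps\ge2-2\eps-2\eps/t .
\]
Since $t$ is fixed and $\eps$ is arbitrary, $T\in\SD(X)$.
\end{proof}

Condition (iii) holds at every coordinate of $c_0$ and $\ell_\infty$
and at no coordinate of $\ell_1$. It is weaker than asking that the
coordinate split off as an $\ell_\infty$-summand. To see this,
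consider the norm
\begin{equation}\label{roof}
\|a\|=\max\{|a_1|+|a_3|/2,\ |a_2|+|a_3|\}
\end{equation}
from \cite[Section~5]{BKSW}, which has the positive \DP. Its dual norm
is $\max\{|\varphi_1|+|\varphi_2|,\ |\varphi_1|/2+|\varphi_3|\}$, so
(iii) holds for $j=1$, although $\|e_1+e_3\|=3/2$.

\section{Lattices with the positive Daugavet property}\label{sec5}

In view of Theorem~\ref{sums} one would like to know which lattices
have the positive \DP. In dimension $2$ only $\ell_1^2$ and
$\ell_\infty^2$ do \cite[Cor.~5.4]{BKSW}. Here is the answer in every
finite dimension. Norms of the form below have been considered for
other purposes in \cite{Jen}.

\begin{thm}\label{class}
Let $\dim F=n$. Then $F$ has the positive \DP\ if and only if
\begin{equation}\label{section}
\|a\|=\min\{p(u):u\in U,\ u\ge|a|\}\qquad(a\in\R^n),
\end{equation}
where $U\subset\R^n$ is a linear subspace containing a strictly
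positive vector and $p$ is a linear functional on $U$ that is strictly
positive on $U_+\setminus\{0\}$.
\end{thm}

\begin{proof}
Assume \eqref{section}, and let $a\in S(F)_+$, $b\in B(F)_+$. There is
$c\in U$ with $c\ge b$ and $p(c)\le1$. After adding a positive vector
of $U$ we may suppose that $p(c)=1$; note that $\|c\|\le1$. If
$u\in U$ and $u\ge a+c$, then $u-c\in U$ dominates $a$, and hence
$p(u)\ge2$. Thus $\|a+c\|=2$, and $F$ has the filling property.

Conversely, let $F$ have the positive \DP\ and consider
\[
C=\{c\in F_+:\|a+c\|=\|a\|+\|c\|\text{ for all }a\in F_+\}.
\]
This is a convex cone on which the norm is additive. Every maximal
element $c$ of $B(F)_+$ belongs to $C$. Indeed, for $a\in S(F)_+$,
Lemma~\ref{posfill} and compactness give $c'\in B(F)_+$ with $c'\ge c$
and $\|a+c'\|=2$. By maximality $c'=c$, and \eqref{defect} takes care
of the positive multiples of $a$. Since each element of $B(F)_+$ lies
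below a maximal one, every $a\in F$ satisfies $|a|\le c$ for some
$c\in C$ with $\|c\|=\|a\|$.

In particular, $U=C-C$ contains a strictly positive vector. By
additivity, $p(c-c')=\|c\|-\|c'\|$ is a well defined linear functional
on $U$. If $u=c-c'\ge|a|$, then
\[
\|c\|\ge\bigl\||a|+c'\bigr\|=\|a\|+\|c'\|,
\]
that is, $p(u)\ge\|a\|$. This proves \eqref{section} and, on taking
$a=u$, the strict positivity of $p$.
\end{proof}

Every pair $(U,p)$ as in the theorem defines a lattice norm by
\eqref{section}, and the unit vectors can be normalised by rescaling
the coordinates. The norm \eqref{roof} arises from the plane spanned
by $(1,1,0)$ and $(1/2,0,1)$, with $p=1$ at both vectors.

Suppose that $F$ has a basis and that $T$ is narrow on $(X_j)_F$. By
Theorem~\ref{sums}, the restriction of $T$ to the sum over a subset
$B\subset I$ is narrow exactly when the corresponding band of $F$ has
the positive \DP. Nothing can be said about these bands in general.

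\begin{prop}\label{universal}
Every Banach space $E$ with a normalised $1$-unconditional Schauder
basis is spanned by a subset of the basis of a lattice $F$ with the
positive \DP.
\end{prop}

\begin{proof}
Choose a sequence $(f_k)$ in $B(E^*)_+$ such that
$\|a\|=\sup_kf_k(|a|)$ on $E$, and let $F=E\oplus c_0$ with the norm
\[
\|(a,s)\|=\sup_k\bigl(f_k(|a|)+|s_k|\bigr).
\]
The unit vectors form a normalised $1$-unconditional basis of $F$. Let
$(a,s)\in S(F)_+$, $(b,r)\in B(F)_+$ and $\eps>0$, and pick $k$ with
$f_k(a)+s_k>1-\eps$. Raising $r_k$ to $1-f_k(b)$ produces a unit
vector $c\ge(b,r)$ with $\|(a,s)+c\|>2-\eps$. So $F$ has the filling
property.
\end{proof}

For example, $\ell_2(L_1[0,1])$, which fails the \DP, is a projection
band in a Banach lattice with the \DP.

\section{The uniform Daugavet property for unconditional sums}
\label{sec6}

We recall some notions from \cite[Section~6]{BKSW}. For $x\in S(X)$
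let $l^+(x,\eps)$ be the set of all $u$ with $\|u\|\le1+\eps$ and
$\|x+u\|>2-\eps$. Let $D_X(\eps)$ be the least $n$ such that, for all
$x,y\in S(X)$, the vector $y$ is a convex combination of $n$ elements
of $l^+(x,\eps)$. The space $X$ has the \emph{uniform \DP} if
$D_X(\eps)<\infty$ for all $\eps>0$. It is enough that $y$ can be
approximated by such combinations, uniformly in $x$ and $y$, as
$n\to\infty$ \cite[Remark~6.3]{BKSW}.

For a free ultrafilter $\U$ on $\N$, an ultraproduct $(Y_n)_\U$ has
the \DP\ if and only if, for each $\eps>0$, the numbers
$D_{Y_n}(\eps)$ are bounded on some member of $\U$
\cite[Th.~6.4]{BKSW}. Thus the uniform \DP\ of $X$ amounts to the \DP\
of $X^\U$. It is strictly stronger than the \DP\ \cite{KW}. Its
stability under $\oplus_1$ and $\oplus_\infty$, noted in \cite{BKSW},
is a special case of our last result.

\begin{thm}
Let $F$ have a basis. Then $X=(X_j)_F$ has the uniform \DP\ if and
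only if $F$ has the positive \DP\ and $\sup_jD_{X_j}(\eps)<\infty$ for
every $\eps>0$.
\end{thm}

\begin{proof}
Let $X$ have the uniform \DP. Then $F$ has the positive \DP\ by
Theorem~\ref{sums}. Suppose that $D_{X_{j_n}}(\eps)\ge n$ for some
$\eps>0$ and some sequence $(j_n)$. Then $(X_{j_n})_\U$ fails the \DP.
But this space is a radial summand of $X^\U$, which contradicts
Theorem~\ref{main}(a) for the zero operator.

For the converse let $0<\eps<1/2$, $D=\sup_jD_{X_j}(\eps)$, $N\in\N$
and $x,y\in S(X)$. By Lemma~\ref{posfill} we can choose $c$ and $A$ as
in \eqref{fill} for $a=|x|$, $b=|y|$. For $j\in A$ write
$x_j=a_jx_j'$ and $y_j=c_jy_j'$ with $x_j'\in S(X_j)$ and
$y_j'\in B(X_j)$. Being a convex combination of two unit vectors,
$y_j'$ is a convex combination of $2D$ elements of $l^+(x_j',\eps)$.
Rounding the coefficients to multiples of $1/N$, we find
$v_{j,1},\dots,v_{j,N}\in l^+(x_j',\eps)$ whose average is within
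$4D/N$ of $y_j'$. A functional norming $x_j'+v_{j,i}$ exceeds
$1-2\eps$ at both vectors, and so
\[
\|x_j+c_jv_{j,i}\|\ge(1-2\eps)(a_j+c_j).
\]
Let $u^i\in X$ have the coordinates $c_jv_{j,i}$ on $A$ and $y_j$ off
$A$. Then $\|u^i\|\le(1+\eps)^2$ and
$\|x+u^i\|\ge(1-2\eps)(2-\eps)$, so that $u^i\in l^+(x,5\eps)$. The
average of $u^1,\dots,u^N$ is within $8D/N$ of $y$. As this bound does
not depend on $x$ and $y$, the space $X$ has the uniform \DP.
\end{proof}

\end{document}
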